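# The largest eigenvalue of a heavy-tailed Toeplitz matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic behavior of the spectral norm of a symmetric Toeplitz matrix whose entries are i.i.d. and regularly varying with index $\alpha\in(0,2)$. For $\alpha<1$ the normalized norm converges in distribution to the norm of a random sum of shift operators. For $\alpha\in(1,2)$ it obeys a law of large numbers, with a constant given by a variational problem. For $\alpha\in[1,2)$ and under a weak second order tail condition, its fluctuations are totally skewed $\alpha$-stable. The proofs rest on a Fourier analysis of the entries that exceed a high threshold.

## 1. Introduction

Let $X,X_0,X_1,\dots$ be i.i.d. real random variables and $T_n=(X_{|i-j|})_{1\le i,j\le n}$. The problem of finding the spectral norm $\|T_n\|$ was raised by Bryc, Dembo and Jiang [5]. For centered entries with light tails, Meckes [11] found the order $\sqrt{n\log n}$ and Adamczak [1] proved concentration. Sen and Virág [15] showed that $\|T_n\|/\sqrt{2n\log n}\to0.8288\ldots$ if $X$ has unit variance and a finite moment of some order greater than two.

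Much less is known if $|X|$ is regularly varying with index $\alpha\in(0,2)$. Choose $(a_n)$ such that $nP(|X|>a_n)\to1$. For $\alpha<1$, Bose, Hazra and Saha [4] gave asymptotic upper and lower bounds for the tail of $\|T_n\|/a_n$, but the bounds do not match. Biswas and Sen [3] found the limiting spectral distribution, which does not determine the norm. Mikosch, Resnick and Samorodnitsky [12] studied the maximum of the periodogram, proving convergence for $\alpha<1$ and finding a normalization that makes it tight for $\alpha\ge1$. Such results yield only upper bounds for $\|T_n\|$. To our knowledge, the limit of the normalized norm has not been found for any $\alpha<2$.

We solve this problem. With constants and limit variables defined in Sections 2 and 3, and with centered entries when $\alpha\ge1$, we prove

$$\|T_n\|/a_n\stackrel d\to\Xi_\alpha\quad(0<\alpha<1),\qquad \frac{\|T_n\|}{a_{n/\log n}\,\log n}\stackrel P\to\kappa_\alpha C_\alpha\quad(1<\alpha<2).$$

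Under a second order tail condition, satisfied by the Pareto, Student and stable laws, we also prove

$$\frac{\|T_n\|}{\kappa_\alpha a_n}-b_n\stackrel d\to S_\alpha,\qquad b_n=\begin{cases}C_\alpha(\log n)^{1-1/\alpha},&1<\alpha<2,\\ \log\log n+1+c_1,&\alpha=1,\end{cases}$$

where $S_\alpha$ is stable and totally skewed to the right.

The method starts from an idea of Mikosch and Zhao [13]. They discard all observations below a high threshold and take the Fourier transform of the indicators of the remaining extreme events. Its ordinates at distinct Fourier frequencies are asymptotically independent. For $\alpha\ge1$ we show that $\|T_n\|$ is governed by the transform of such a sparse sequence, marked by the values of the exceedances. Three features distinguish our setting from theirs.

- There are only polylogarithmically many exceedances, but about $n$ frequencies. Independence is therefore needed on the scale of large deviations, where the Gaussian approximation fails.
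- An eigenvalue is not a single ordinate. It is a weighted average of ordinates, with weights that depend on the data.
- The limit law requires all errors to be $o_P(a_n)$, which is of smaller order than the norm.

Section 2 contains the conditions, the variational problem and a Fourier representation of $T_n$. Section 3 treats $\alpha<1$. The Fourier analysis of the exceedances is carried out in Section 4 and applied to $\alpha\in[1,2)$ in Section 5. Section 6 discusses related work and the remaining questions. The variational problem is analyzed in the Appendix.

## 2. Preliminaries

We write $L=\log n$ and abbreviate "with probability tending to one" by w.h.p. The letter $C$ stands for constants that do not depend on $n$.

### 2.1. Regular variation and the conditions (C) and (R)

Throughout, $P(|X|>x)$ is regularly varying with index $-\alpha$, $\alpha\in(0,2)$, and $xP(|X|>a_x)\to1$ as $x\to\infty$. No tail balance is assumed. For $\alpha\ge1$ we need a centering condition.

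**(C)** $nE[X1_{\{|X|\le a_n\}}]=O(a_n)$.

For $\alpha>1$ this means $EX=0$. For $\alpha=1$ it holds if $X$ is symmetric. The fluctuation result also uses the following condition.

**(R)** $P(|X|>x)=Ax^{-\alpha}\big(1+O((\log x)^{-1/2})\big)$ for some $A>0$, and $a_n=(An)^{1/\alpha}$.

Put $Y_t=X_t/a_n$, $x_t=|Y_t|$ and $\nu_n=nP(x_1\in\cdot)$. The Potter bounds and Karamata's theorem [2] show that, for $y=y_n\to0$ with $y\ge L^{-C}$,

$$\nu_n(y,\infty)=y^{-\alpha+o(1)},\qquad\int_{(0,y]}x^2\,\nu_n(dx)=y^{2-\alpha+o(1)}.\tag{2.1}$$

Let $u_t$ be uniform on $((t-1)/n,t/n)$, independently of each other and of $(X_t)$. The point process $\sum_{t=1}^n\varepsilon_{(u_t,x_t)}$ has mean measure $du\,\nu_n(dx)$. On $[0,1]\times(0,\infty]$,

$$\sum_{t=1}^n\varepsilon_{(u_t,x_t)}\stackrel d\to\sum_{j\ge1}\varepsilon_{(U_j,\Gamma_j^{-1/\alpha})};\tag{2.2}$$

see Resnick [14]. Here $(\Gamma_j)$ are the points of a unit rate Poisson process on $(0,\infty)$, independent of the i.i.d. uniform sequence $(U_j)$.

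Let $\mu(y)=\alpha y^{1-\alpha}/(\alpha-1)$ for $\alpha>1$ and $\mu(y)=\log(1/y)$ for $\alpha=1$. The variable

$$S_\alpha=\lim_{y\downarrow0}\Big(\sum_j\Gamma_j^{-1/\alpha}1_{\{\Gamma_j^{-1/\alpha}>y\}}-\mu(y)\Big)$$

is stable with Lévy measure $\alpha x^{-\alpha-1}dx$ on $(0,\infty)$.

Finally, let $\psi(y)=\log E e^{y\cos\Theta}=\log I_0(y)$, where $\Theta$ is uniform on $(0,2\pi)$. For $y\ge0$, standard properties of the Bessel function $I_0$ give

$$0\le\psi'(y)\le y\wedge1,\qquad 0\le y-\psi(y)\le C\log(2+y),\qquad 0\le y^2\psi''(y)\le C(y^2\wedge1).\tag{2.3}$$

We set $c_1=\int_0^\infty(\psi(y)-y1_{\{y>1\}})y^{-2}dy$ and, for $1<\alpha<2$,

$$c_\alpha=\alpha\int_0^\infty\psi(y)y^{-\alpha-1}dy,\qquad C_\alpha=\alpha(\alpha-1)^{1/\alpha-1}c_\alpha^{1/\alpha}.$$

### 2.2. The Fourier representation of $T_n$

For $V\in L^2[0,1]$ with $\|V\|_2=1$, extended by zero, put

$$r_V(u)=\int V(y+u)\overline{V(y)}\,dy,\qquad Q(V)=\sum_{|t|<n}Y_{|t|}\,r_V(t/n).$$

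Then $a_nQ(V)$ is the integral over $z\in(0,1/n)$ of the quadratic form of $T_n$ at the vector $(V(z+j/n))_{0\le j<n}$. Hence

$$\lambda_{\max}(T_n)/a_n=\sup_VQ(V).\tag{2.4}$$

We regard $V$ as a function on the circle $\mathbb R/4\mathbb Z$, with Fourier coefficients $\widehat V_l=\frac12\int V(y)e^{-i\pi ly/2}dy$, and write $p(V)=(|\widehat V_l|^2)_{l\in\mathbb Z}$. This is a continuous version of the circulant embedding in [15].

For a probability vector $p$ on $\mathbb Z$ and the frequencies $\omega_m=2\pi m/(4n)$, define

$$r_p(u)=\sum_lp_le^{i\pi lu/2},\qquad D_m=\sum_{|t|<n}Y_{|t|}e^{i\omega_mt},$$

$$D_m(p)=\sum_lp_lD_{m+l}=Y_0+2\,\mathrm{Re}\sum_{t=1}^{n-1}Y_t\,r_p(t/n)e^{i\omega_mt}.$$

Since $r_V=r_{p(V)}$ on $[-1,1]$, we have

$$Q(V)=\sum_{m\in\mathbb Z}|\widehat V_m|^2D_m,\qquad Q(Ve^{i\pi m\cdot/2})=D_m(p(V)).\tag{2.5}$$

### 2.3. A variational problem

Let $\mathcal F_\ell$ be the set of functions $f\ge0$ with support in $[0,\ell]$ and $\|f\|_2=1$. For $\alpha\in[1,2]$ put

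$$\rho_f(u)=\int f(y)f(y+u)\,dy,\qquad F(f)=\int_0^\infty\rho_f(u)^\alpha du,\qquad F_*=\sup_{\mathcal F_1}F,\qquad\kappa_\alpha=2F_*^{1/\alpha}.$$

By scaling, $\sup_{\mathcal F_\ell}F=\ell F_*$. Testing with $f=1$ and using $\rho_f\le1$ gives $1/(\alpha+1)\le F_*\le1/2$. In particular, $\kappa_1=1$.

**Proposition 2.1.** *Let $\alpha\in[1,2]$.*

*(1) If $1\le\ell\le3/2$, $f\in\mathcal F_\ell$ and $\Delta=\ell F_*-F(f)$, then for $0<h\le1/2$ and $T\ge2$,*

$$\|f-f(\cdot+h)\|_2^2\le C(h+\Delta)^{1/4},\qquad\sum_{|l|>T}p_l(f)\le C(T^{-1}+\Delta)^{1/4}.$$

*(2) The functional $F$ has exactly one maximizer $f_*$ in $\mathcal F_1$, and $\rho_*=\rho_{f_*}$ is Lipschitz. If $\ell_n\downarrow1$, $f_n\in\mathcal F_{\ell_n}$ and $F(f_n)\to F_*$, then $f_n\to f_*$ in $L^2$.*

The proof is in the Appendix. We write $p^*=p(f_*)$.

## 3. The case $\alpha<1$

**Theorem 3.1.** *Let $\alpha\in(0,1)$. Then each of $\lambda_{\max}(T_n)/a_n$, $-\lambda_{\min}(T_n)/a_n$ and $\|T_n\|/a_n$ converges in distribution to*

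$$\Xi_\alpha=2\sup_{f\in\mathcal F_1}\sum_{j\ge1}\Gamma_j^{-1/\alpha}\rho_f(U_j).$$

Thus $\Xi_\alpha$ is the norm of $\sum_j\Gamma_j^{-1/\alpha}(\tau_{U_j}+\tau_{U_j}^*)$, where $\tau_u$ is the shift by $u$ compressed to $L^2[0,1]$.

*Proof.* Keep the $K$ largest of $x_1,\dots,x_{n-1}$ and replace all other entries by zero. This changes $T_n/a_n$ by a matrix whose norm is at most twice the sum of the deleted $x_t$. By Karamata's theorem, that sum vanishes in probability as $n\to\infty$ and then $K\to\infty$. So it suffices to treat fixed $K$.

For $x\in(0,\infty)^K$, $u\in(0,\infty)^K$ and $\epsilon\in\{\pm1\}^K$, put

$$N(x,u)=2\sup_{f\in\mathcal F_1}\sum_jx_j\rho_f(u_j),\qquad N_\epsilon(x,u)=2\sup_V\sum_j\epsilon_jx_j\,\mathrm{Re}\,r_V(u_j).$$

By (2.4), all three quantities for the truncated matrix lie between $\min_\epsilon N_\epsilon$ and $N$. Here the functions are evaluated at the retained sizes and at their positions divided by $n$. By (2.2), these arguments converge in distribution to $(\Gamma_j^{-1/\alpha},U_j)_{j\le K}$.

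Each $N_\epsilon$ is a supremum of continuous functions, hence lower semicontinuous. If the $u_j$ are rationally independent, Kronecker's theorem provides $\xi$ such that $e^{i\xi u_j}$ is arbitrarily close to $\epsilon_j$ for all $j$. Taking $V=fe^{i\xi\cdot}$ shows that $N_\epsilon(x,u)=N(x,u)$.

It remains to prove that, for fixed $x$ and almost every $u$, the function $N$ is upper semicontinuous at $(x,u)$. For $f\in\mathcal F_1$ let $\varphi=(f^2*\delta^{-1}1_{[0,\delta]})^{1/2}\in\mathcal F_{1+\delta}$. The Cauchy–Schwarz inequality gives $\rho_\varphi\ge\rho_f$. Moreover,

$$\|\varphi-\varphi(\cdot+h)\|_2^2\le\|\varphi^2-\varphi^2(\cdot+h)\|_1\le2|h|/\delta.$$

Rescaling $[0,1+\delta]$ to $[0,1]$, we obtain

$$N(x,u')\le N\big(x,u/(1+\delta)\big)+2\sum_jx_j\sqrt{2|u_j-u_j'|/\delta}.$$

The map $\ell\mapsto N(x,u/\ell)$ is the supremum over $\mathcal F_\ell$, so it is monotone. Thus each ray from the origin contains only countably many points at which $N$ is discontinuous along the ray. By Fubini's theorem in polar coordinates, $N(x,u/(1+\delta))\to N(x,u)$ as $\delta\downarrow0$ for almost every $u$.

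Since $N$ is Lipschitz in $x$, upper semicontinuity follows. Skorokhod's representation theorem completes the proof. ∎

## 4. Fourier analysis of the exceedances

In Sections 4 and 5 we assume $\alpha\in[1,2)$ and (C). Fix $\gamma\in(1/2,1/\alpha)$ and a deterministic sequence $s_n=L^{1/\alpha+o(1)}$. Put

$$y_0=(\log L)^{-2/(2-\alpha)},\qquad y_1=L^{-6/(2-\alpha)},\qquad M=\lceil y_1^{-2}\rceil,\qquad R=\lfloor L^{1/2}\rfloor.$$

Let $\mathcal P$ be the set of probability vectors on $\{-R,\dots,R\}$. For large $n$ and all $p\in\mathcal P\cup\{p^*\}$, the function $r_p$ has Lipschitz constant at most $L$.

### 4.1. A crude bound

**Lemma 4.1.** *The maximum of $|D_m|$ over a deterministic set of at most $A_n\to\infty$ indices is $o_P(\log A_n)$. In particular, $\max_m|D_m|=o_P(L)$.*

*Proof.* Split $Y_t$ into $Y_t1_{\{x_t>1\}}$, the mean of $Y_t1_{\{x_t\le1\}}$, and a centered remainder. By (2.2) and (C), the first two parts contribute $O_P(1)$, uniformly in $m$.

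The third part of $D_m$ is a sum of bounded independent centered variables with total variance $O(1)$. Its moment generating function at $\pm\theta$ is therefore at most some $C(\theta)$. So the expected maximum of its modulus is at most $\theta^{-1}\log(2A_nC(\theta))$, and $\theta$ is arbitrary. For the last statement, note that $D_m$ has period $4n$. ∎

### 4.2. The phases at distinct frequencies are nearly independent

Call $t\in\{0,\dots,n\}$ an *exceedance* if $x_t>y_1$. Denote the exceedances by $t_1<\dots<t_J$. Divide $\{1,\dots,n-1\}$ into consecutive blocks of length $B=\lfloor n/M^3\rfloor$ and a shorter remainder, to which we add $0$ and $n$.

Let $\mathcal G$ be the $\sigma$-field that records the values of the exceedances in each block and in the remainder, but not their positions. By (2.1), $EJ=o(M)$. Hence the following event in $\mathcal G$ holds w.h.p.:

$$\mathcal E_n=\Big\{J\le M,\ \sum_jx_{t_j}\le M,\ \text{the }t_j\text{ lie in distinct full blocks}\Big\}.$$

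On $\mathcal E_n$ and given $\mathcal G$, the $t_j$ are independent and uniform on their blocks. Let $n\bar u_j$ be the left endpoint of the block of $t_j$. Let $\theta_{j,m}$ be the angle $\omega_mt_j$, rounded down to a multiple of $2\pi/M^2$. Put

$$z_j(p)=2Y_{t_j}r_p(\bar u_j),\qquad H_m(p)=\mathrm{Re}\sum_jz_j(p)e^{i\theta_{j,m}}.$$

We call $(m,m')$ a *good pair* if

$$\mathrm{dist}\Big(\frac{am+a'm'}{4n},\mathbb Z\Big)\ge\frac{M^{10}}n\quad\text{for all integers }|a|,|a'|\le M^6,\ (a,a')\ne(0,0).$$

We call $m$ *good* if this holds for $a'=0$, and *bad* otherwise.

**Lemma 4.2.**

*(1) At most $9M^{16}$ residues modulo $4n$ are bad. There is a set $\Omega$ of at least $nM^{-23}$ residues, any two of which form a good pair.*

*(2) $D_m(p)=H_m(p)+o_P(1)$, uniformly for good $m$ and $p\in\mathcal P\cup\{p^*\}$.*

*(3) On $\mathcal E_n$ and given $\mathcal G$, the law of $(\theta_{j,m})_{j\le J}$ for good $m$ has density $1+O(1/M)$ with respect to the uniform law on its grid. The same holds for $(\theta_{j,m},\theta_{j,m'})_{j\le J}$ if $(m,m')$ is a good pair.*

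*Proof.* (1) For fixed $m$, $a$ and $a'\ne0$, at most $8M^{10}+|a'|\le9M^{10}$ residues $m'$ violate the inequality. This bounds the number of bad residues. It also shows that each chosen residue excludes only $O(M^{22})$ others, so $\Omega$ can be chosen greedily among the good residues.

(2) Let $\bar Y=E[Y_11_{\{x_1\le y_1\}}]$. By (C) and (2.1), $|\bar Y|\le M/n$ for large $n$. For good $m$, summation by parts bounds the contribution of the constant sequence $\bar Y$ to $D_m(p)$ by $C(M/n)L\,n/M^{10}\to0$.

The variables $Y_t1_{\{x_t\le y_1\}}-\bar Y$ are bounded by $2y_1\le2L^{-6}$ and have total variance at most $L^{-6+o(1)}$. By Bernstein's inequality and a union bound over the $4n$ frequencies, they contribute $o_P(1)$ to all $D_m$, hence to all $D_m(p)$.

Only the exceedances remain. On $\mathcal E_n$, replacing $t_j/n$ by $\bar u_j$ and rounding the angles costs $O(LM^{-2}+M^{-1})$.

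(3) We use the Erdős–Turán–Koksma inequality [7]. For a probability measure $\eta$ on the torus of dimension $d\le2$, the measure of any box differs from its normalized volume by at most

$$C\Big(H^{-1}+(\log H)^d\max_{0<|a|_\infty\le H}|\widehat\eta(a)|\Big),\qquad H\ge2.$$

Take $H=M^6$ and let $\eta$ be the conditional law of $(\omega_mt_j,\omega_{m'}t_j)$. Summing a geometric series gives $|\widehat\eta(a,a')|\le n/(2BM^{10})\le M^{-7}$. So each of the $M^4$ cells has probability $M^{-4}(1+O(M^{-2}))$. Now multiply over $j\le J\le M$. The case of one frequency is the same. ∎

Let $(\Theta_j)$ be i.i.d. uniform angles, independent of everything else. Put $H^*(p)=\mathrm{Re}\sum_jz_j(p)e^{i\Theta_j}$. On $\mathcal E_n$, rounding the $\Theta_j$ changes $H^*(p)$ by at most $4\pi/M$. Given $\mathcal G$, the cumulant generating function of $H^*(p)$ is $\Lambda(\cdot,|r_p|)$, where

$$\Lambda(s,w)=\sum_j\psi\big(2sx_{t_j}w(\bar u_j)\big).$$

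### 4.3. The maximum of the weighted ordinates

For measurable $w:[0,1]\to[0,2]$, define

$$G_n(s,w)=\frac Ls+\frac1s\int_0^1\!\!\int_{(y_1,y_0]}\psi(2sxw(u))\,\nu_n(dx)\,du+2\sum_{1\le t\le n:\,x_t>y_0}x_tw(u_t).$$

This functional is increasing in $w$. On $\mathcal E_n$ it is Lipschitz in $w$ for the supremum norm, with constant $O(M)$. It depends on the data only through $(|X_t|)$.

**Lemma 4.3.** *Uniformly for $s\in[s_n/2,2s_n]$ and $w=|r_p|$, $p\in\mathcal P\cup\{p^*\}$,*

$$(L+\Lambda(s,w))/s=G_n(s,w)+o_P(1).$$

*Proof.* By homogeneity we may take $s=s_n$, provided we allow $w=|z|$ with $z=cr_p$, $0\le c\le2$. Replacing $\bar u_j$ by $u_{t_j}$ changes $\Lambda/s$ by $O(LM^{-2})$.

There are $O_P((\log L)^C)$ indices with $x_t>y_0$, and $\max_tx_t=O_P(1)$. By (2.3), their contribution to $\Lambda/s$ equals the last term of $G_n$ up to $o_P(1)$.

The remaining sum has the double integral in $G_n$ as its mean. By Gaussian symmetrization [9], and because the class contains $z=0$, the expected supremum of its deviation from the mean is at most

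$$C\,E\sup_z\ \sum_tg_t\,1_{\{y_1<x_t\le y_0\}}\,s^{-1}\psi(2sx_t|z(u_t)|),$$

where the $g_t$ are i.i.d. standard normal.

The map $\zeta\mapsto s^{-1}\psi(2sx|\zeta|)$ has Lipschitz constant $2x$ on $\mathbb C$. Condition on $(x_t,u_t)$ and apply the Sudakov–Fernique inequality, which says that a centered Gaussian process with larger increments has a larger expected supremum. We may thus replace the sum by

$$2\sum_t1_{\{x_t\le y_0\}}x_t\big(g_t'\,\mathrm{Re}\,z(u_t)+g_t''\,\mathrm{Im}\,z(u_t)\big),$$

with independent standard normal $g_t',g_t''$.

This expression is linear in $z$. All admissible $z$ lie in the convex hull of $2R+3$ bounded functions, namely $0$, $2\rho_*$ and $2e^{i\pi l\cdot/2}$, $|l|\le R$. The expected supremum is therefore at most $C(y_0^{2-\alpha+o(1)}\log L)^{1/2}\to0$. ∎

**Proposition 4.4.**

*(1) Uniformly for good $m$ and $p\in\mathcal P$, we have $D_m(p)\le G_n(s_n,|r_p|)+o_P(1)$.*

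*(2) Suppose that the deterministic differences $G_n(s_n/2,\rho_*)-G_n(s_n,\rho_*)$ and $G_n(2s_n,\rho_*)-G_n(s_n,\rho_*)$ have positive lower limits. Then*

$$\max_mD_m(p^*)\ge\inf_{s_n/2\le s\le2s_n}G_n(s,\rho_*)-o_P(1).$$

*Proof.* We work on $\mathcal E_n$, conditionally on $\mathcal G$.

(1) By Lemma 4.2(3) and Chernoff's bound, for good $m$ and fixed $p$,

$$P\Big(H_m(p)>\frac{L+L^\gamma+\Lambda(s_n,|r_p|)}{s_n}+\frac{4\pi}M\,\Big|\,\mathcal G\Big)\le\frac2ne^{-L^\gamma}.$$

The simplex $\mathcal P$ has an $\ell^1$-net of mesh $M^{-2}$ with $\exp(O(R\log L))=\exp(o(L^\gamma))$ elements. Take a union bound over this net and over the residues $m$. Passing from $p$ to a nearest point of the net changes $H_m(p)$ and $\Lambda/s_n$ by $O(1/M)$. Since $L^\gamma/s_n\to0$, Lemmas 4.2(2) and 4.3 give the claim.

(2) Write $\Lambda(s)=\Lambda(s,\rho_*)$ and $h(s)=(L-L^\gamma+\Lambda(s))/s$. By Lemma 4.3 and the assumption, w.h.p. the minimum of $h$ over $[s_n/2,2s_n]$ is attained at an interior point $s$. At this point,

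$$\Lambda'(s)=h(s),\qquad s\Lambda'(s)-\Lambda(s)=L-L^\gamma.$$

Put $\sigma^2=\Lambda''(s)$. By (2.3), $s^2\sigma^2\le C\sum_t(s_n^2x_t^2\wedge1)$, and by (2.1) this bound has mean $L^{1+o(1)}$. Hence $s\sigma\le L^\gamma/4$ w.h.p., and in particular $\sigma=o_P(1)$.

Under the exponential tilt with parameter $s$, the variable $H^*(p^*)$ has mean $h(s)$ and variance $\sigma^2$. Chebyshev's inequality under the tilted law gives

$$P\big(H^*(p^*)\ge h(s)-2\sigma\mid\mathcal G\big)\ge\tfrac34e^{-L+L^\gamma-2s\sigma}\ge\tfrac34n^{-1}e^{L^\gamma/2}.$$

Put $y=h(s)-2\sigma-4\pi/M$. Let $q$ be the conditional probability that the rounded version of $H^*(p^*)$ is at least $y$. Then $q$ obeys the same lower bound, so $|\Omega|q\to\infty$.

By Lemma 4.2(3), the number of $m\in\Omega$ with $H_m(p^*)\ge y$ has conditional mean $(1+o(1))|\Omega|q$. Its conditional second moment is at most $(1+o(1))(|\Omega|q+|\Omega|^2q^2)$. So this number is positive w.h.p. Lemmas 4.2(2) and 4.3 complete the proof. ∎

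## 5. The case $1\le\alpha<2$

**Theorem 5.1.** *Let $\alpha\in(1,2)$ and $EX=0$. Then*

$$\frac{\|T_n\|}{a_{n/\log n}\,\log n}\stackrel P\to\kappa_\alpha C_\alpha,$$

*and the same holds for $\lambda_{\max}(T_n)$ and $-\lambda_{\min}(T_n)$.*

**Theorem 5.2.** *Let $\alpha\in[1,2)$ and assume (C) and (R). Put $b_n=C_\alpha(\log n)^{1-1/\alpha}$ for $\alpha>1$ and $b_n=\log\log n+1+c_1$ for $\alpha=1$. Then*

$$\frac{\|T_n\|}{\kappa_\alpha a_n}-b_n\stackrel d\to S_\alpha.$$

*Moreover, $\lambda_{\max}(T_n)$ and $-\lambda_{\min}(T_n)$ both equal $\|T_n\|+o_P(a_n)$.*

**Remark 5.3.** Theorem 5.2 covers Student, symmetric stable and, for $\alpha>1$, centered Pareto entries. For standard Cauchy entries it reads

$$\frac{\pi}{2n}\|T_n\|-\log\log n\stackrel d\to1+c_1+S_1.$$

By (2.4) and (2.5), Proposition 4.4(2) is a lower bound for $\lambda_{\max}(T_n)/a_n$. The next lemma provides the matching upper bound. Put $\delta=L^{\gamma-1}$ and $\ell_n=1+2\delta$.

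**Lemma 5.4.** *There are variables $B_n=o_P(\log L)$ such that*

$$\lambda_{\max}(T_n)/a_n\le\max\Big\{\sup_{f\in\mathcal F_{\ell_n}}G_n(s_n,\rho_f),\,B_n\Big\}+o_P(1).$$

*Proof.* Fix a nonzero real $\chi\in C_c^\infty(-1,1)$. Let $\chi_l$ be proportional to $\chi(l/R)$, with $\sum_l\chi_l^2=1$. For a unit vector $V\in L^2[0,1]$, define functions on $\mathbb R/4\mathbb Z$ by

$$g_m(y)=\tfrac12\sum_l\chi_l\widehat V_{m+l}e^{i\pi ly/2},\qquad m\in\mathbb Z.$$

Then $\sum_m\|g_m\|_2^2=1$. For $g_m\ne0$ put $p^{(m)}=p(g_m/\|g_m\|_2)\in\mathcal P$. By (2.5),

$$Q(V)=\sum_m\|g_m\|_2^2\,D_m(p^{(m)}).\tag{5.1}$$

Parseval's identity gives $\sum_m|g_m|^2=|V|^2*k_R$, where $k_R(y)=\frac14|\sum_l\chi_le^{i\pi ly/2}|^2$. Repeated summation by parts yields $k_R(y)\le C_qR(1+R|y|)^{-q}$ for $|y|\le2$ and every $q$. Since $R\delta\sim L^{\gamma-1/2}$, a large $q$ gives

$$\sum_m\int_{y\notin[-\delta,1+\delta]}|g_m(y)|^2dy\le M^{-7}.$$

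We split the indices in (5.1) into three groups.

First, consider those $m$ for which $g_m$ has more than a fraction $M^{-6}$ of its squared norm outside $[-\delta,1+\delta]$. Their total weight is at most $1/M$. By Lemma 4.1 they contribute $o_P(1)$.

Second, consider the remaining bad $m$. Here $D_m(p^{(m)})\le B_n$, where $B_n$ is the maximum of $|D_{m+l}|$ over bad $m$ and $|l|\le R$. Lemmas 4.1 and 4.2(1) give $B_n=o_P(\log L)$.

For every other $m$, restrict $|g_m|$ to $[-\delta,1+\delta]$, normalize and translate. This produces $f\in\mathcal F_{\ell_n}$ with $|r_{p^{(m)}}|\le\rho_f+4M^{-3}$ on $[0,1]$. Proposition 4.4(1), together with the monotonicity and Lipschitz properties of $G_n$, gives

$$D_m(p^{(m)})\le G_n(s_n,\rho_f)+o_P(1).$$

All error terms are uniform in $V$, so (2.4) completes the proof. ∎

Replacing $X$ by $-X$ leaves $G_n$ unchanged. Both bounds therefore hold for $-\lambda_{\min}(T_n)$ as well, and hence for $\|T_n\|$.

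*Proof of Theorem 5.1.* Put $d_n=a_{n/L}$ and $s=\sigma a_n/d_n$. By the Potter bounds, $a_n/d_n=L^{1/\alpha+o(1)}$. In particular, $a_ny_1/d_n\to0$ and $a_ny_0/d_n\to\infty$.

The measures $(n/L)P(|X|/d_n\in\cdot)$ converge vaguely to $\alpha z^{-\alpha-1}dz$. Since $\psi(z)\le z^2\wedge z$, Karamata's theorem controls the contributions of small and large $z$. Thus, uniformly for $w\in[0,1]$ and $\sigma$ in compact subsets of $(0,\infty)$,

$$\int_{(y_1,y_0]}\psi(2sxw)\,\nu_n(dx)=L\big(c_\alpha(2\sigma w)^\alpha+o(1)\big).$$

The last term of $G_n$ is $O_P((\log L)^C)$, whereas $Ld_n/a_n=L^{1-1/\alpha+o(1)}$. Hence, uniformly in $f$,

$$G_n(s,\rho_f)=\frac{Ld_n}{a_n}\Big(\frac1\sigma+2^\alpha c_\alpha\sigma^{\alpha-1}\int_0^1\rho_f^\alpha+o_P(1)\Big).$$

The integral is at most $\ell_nF_*$ on $\mathcal F_{\ell_n}$ and equals $F_*$ at $f_*$. The function $\sigma^{-1}+c_\alpha\kappa_\alpha^\alpha\sigma^{\alpha-1}$ has a strict minimum, with value $\kappa_\alpha C_\alpha$. Let $s_n$ correspond to its minimizer, and apply Proposition 4.4(2) and Lemma 5.4. ∎

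*Proof of Theorem 5.2.* Let $s_n=\kappa_\alpha^{-1}(L/((\alpha-1)c_\alpha))^{1/\alpha}$ for $\alpha>1$ and $s_n=L$ for $\alpha=1$. Define the linear functional

$$Z_n(w)=2\sum_{1\le t\le n:\,x_t>y_0}x_tw(u_t)-2\mu(y_0)\int_0^1w.$$

Uniformly for $|w|\le1$, we have $Z_n(w)=O_P(\mu(y_0))$. Here $\mu(y_0)$ is at most a power of $\log L$ for $\alpha>1$ and is $O(\log\log L)$ for $\alpha=1$.

**Expansion of $G_n$.** By (R), $\nu_n(x,\infty)=x^{-\alpha}(1+O(L^{-1/2}))$ for $x\ge y_1$. Let $s\in[s_n/2,2s_n]$. Integration by parts and (2.3) show that replacing $\nu_n(dx)$ by $\alpha x^{-\alpha-1}dx$ in $G_n$ costs $O(L^{-1/2}s^{\alpha-1}\log s)=o(1)$. Extending the integral to $(0,y_0]$ costs $O(sy_1^{2-\alpha})=o(1)$.

For $\alpha>1$, write the integral over $(0,y_0]$ as the one over $(0,\infty)$ minus the one over $(y_0,\infty)$, and apply (2.3) to the latter. For $\alpha=1$, use

$$\int_0^z\psi(y)y^{-2}dy=\log z+c_1+O\big(z^{-1}\log(2+z)\big),\qquad z>0.$$

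Uniformly for $0\le w\le1$, we obtain

$$G_n(s,w)=\frac Ls+Z_n(w)+o(1)+\begin{cases}2^\alpha c_\alpha s^{\alpha-1}\int_0^1w^\alpha,&\alpha>1,\\[1mm] \int_0^12w\,(\log(2sw)+c_1),&\alpha=1.\end{cases}\tag{5.2}$$

For $w=\rho_*$, the explicit terms in (5.2) are minimal at $s=s_n$, and the assumption of Proposition 4.4(2) holds. When $\alpha=1$ we have $\rho_*(u)=1-u$, and the terms depending on $s$ are $L/s+\log s$.

Put $e(f)=0$ for $\alpha>1$, and $e(f)=\int_0^12\rho_f(\log(2\rho_f)+c_1)-c_1$ for $\alpha=1$. The functional $e$ is bounded and continuous in $L^2$. We have shown that

$$\lambda_{\max}(T_n)/a_n\ge\kappa_\alpha b_n+e(f_*)+Z_n(\rho_*)-o_P(1).\tag{5.3}$$

By (5.2), there are constants $A_n\asymp b_n$ such that, uniformly on $\mathcal F_{\ell_n}$,

$$G_n(s_n,\rho_f)\le\kappa_\alpha b_n+A_n(F(f)-F_*)+e(f)+Z_n(\rho_f)+o(1).\tag{5.4}$$

**Reduction to $f_*$.** Let $\Delta_n=b_n^{-1/2}$ and $\mathcal N_n=\{f\in\mathcal F_{\ell_n}:F(f)\ge F_*-\Delta_n\}$. Since $\mu(y_0)=o(b_n^{1/2})$, functions outside $\mathcal N_n$ do not affect the supremum of $G_n(s_n,\rho_f)$, w.h.p.

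On $\mathcal N_n$ we have $A_n(F(f)-F_*)\le Cb_n\delta\to0$, because $\gamma<1/\alpha$. By Proposition 2.1(2), $\sup_{\mathcal N_n}\|f-f_*\|_2\to0$. We claim that

$$\sup_{f\in\mathcal N_n}|Z_n(\rho_f)-Z_n(\rho_*)|\stackrel P\to0.\tag{5.5}$$

Put $W_l=Z_n(\cos(\pi l\cdot/2))$, so that $Z_n(\rho_f)=\sum_lp_l(f)W_l$. Write $W^{(i)}=\max_{|l|\le2^i}|W_l|$.

Up to an error that is $O_P(1)$ uniformly in $l$, the variable $W_l$ is the centered sum over the indices with $y_0<x_t\le1$. By symmetrization and the sub-Gaussian maximal inequality, the maximum modulus of these centered sums over $|l|\le2^i$ has mean at most $C\sqrt i$.

For fixed $i_0\ge1$, Proposition 2.1(1) bounds the supremum in (5.5) by

$$2W^{(i_0)}\sup_{\mathcal N_n}\|f-f_*\|_2+C\sum_{i\ge i_0,\ 2^i\le1/\Delta_n}2^{-i/4}W^{(i+1)}+C\Delta_n^{1/4}\sup_l|W_l|.$$

The last term is $O_P(\Delta_n^{1/4}\mu(y_0))=o_P(1)$. Letting first $n\to\infty$ and then $i_0\to\infty$ proves (5.5).

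Finally, $Z_n(\rho_*)=O_P(1)$, as shown below, and $b_n\ge c\log L$ for some $c>0$. So the term $B_n$ in Lemma 5.4 is irrelevant. Combining (5.3)–(5.5), we obtain

$$\lambda_{\max}(T_n)/a_n=\kappa_\alpha b_n+e(f_*)+Z_n(\rho_*)+o_P(1).$$

The same expansion holds for $-\lambda_{\min}(T_n)/a_n$, and hence for $\|T_n\|/a_n$.

**The limit law.** For fixed $y>0$, the compensated part of $Z_n(\rho_*)$ coming from $y_0<x_t\le y$ has mean $o(1)$ and variance $O(y^{2-\alpha})$. By (2.2),

$$Z_n(\rho_*)\stackrel d\to Z=\lim_{y\downarrow0}\Big(2\sum_{j:\,\Gamma_j^{-1/\alpha}>y}\Gamma_j^{-1/\alpha}\rho_*(U_j)-2\mu(y)\int_0^1\rho_*\Big).$$

The points $2\Gamma_j^{-1/\alpha}\rho_*(U_j)$ form a Poisson process whose mean measure gives $(x,\infty)$ the mass $\kappa_\alpha^\alpha x^{-\alpha}$.

For $\alpha>1$, the variable $Z$ has mean zero, so $Z\stackrel d=\kappa_\alpha S_\alpha$. For $\alpha=1$, the substitution $x\mapsto2\rho_*(u)x$ in the Lévy–Khintchine exponent gives

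$$Z\stackrel d=S_1-\int_0^12\rho_*\log(2\rho_*)=S_1-e(f_*).$$

This completes the proof. ∎

## 6. A discussion of related results and possible extensions

The closest earlier work is that of Sen and Virág [15]. The circulant embedding, the reduction to short frequency windows and the appearance of an extremal problem for autocorrelations all come from their paper. Their constant is $\kappa_2/\sqrt2$, and the extremal problem for $\alpha=2$ goes back to Garsia, Rodemich and Rumsey [8]. Their argument gives the leading order under a moment condition. The exact decomposition (5.1) is what allows us to reach an additive error $o_P(a_n)$.

The scales $(\log n)^{1-1/\alpha}$ and $\log\log n$ appear in [12] for the maximum of the periodogram. The alignment of finitely many phases used in Section 3 also appears in [4, 12]. For finite variance, the maximum of the periodogram was treated by Davis and Mikosch [6].

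The threshold $a_{n/\log n}$ in Theorem 5.1 is the threshold $a_m$ of [13] with $n/m=\log n$. About $\log n$ entries exceed it, which is the order of the number of phases that one of $n$ frequencies can align. Entries of this size produce the leading term for $\alpha>1$, while the few largest entries produce the stable fluctuations.

For $\alpha\ge1$ we have obtained the limit law only under (R), and for $\alpha=1$ we have no result without (R). For general slowly varying factors the centering must change. We have also not treated Hankel matrices or dependent entries. In the dependent case, extremal clusters, which the extremogram of [13] describes, should enter the function $\Lambda$.

## Appendix: Proof of Proposition 2.1

### A.1. Near-maximizers are equicontinuous

We may assume $\Delta\le1/6$. Then $(\int f)^2\ge2F(f)\ge1/3$.

Let $k=\rho_f^{\alpha-1}$, with $k\equiv1$ if $\alpha=1$. Let $K$ be the operator on $L^2[0,\ell]$ with kernel $k(y-z)$, and put $\lambda=2\ell F_*$. By Hölder's inequality, $|\langle g,Kg\rangle|\le\int k\rho_{|g|}\le\lambda$ for all unit vectors $g$. Also, $\langle f,Kf\rangle=\lambda-2\Delta$. Since $0\le\lambda-K\le2\lambda$, it follows that

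$$\|\lambda f-Kf\|_2^2\le4\lambda\Delta.\tag{A.1}$$

Thus $f$ is the sum of the bounded function $Kf/\lambda$ and a function of norm $O(\sqrt\Delta)$. With $f_h=f(\cdot+h)$, we get

$$\|f-f_h\|_2^2\le C\|f-f_h\|_1+C\sqrt\Delta.\tag{A.2}$$

Next we average the squares, as in the convexity inequality for gradients [10]. The function $\varphi=((f^2+f_h^2)/2)^{1/2}$ has unit norm and is supported in an interval of length $\ell+h$. The Cauchy–Schwarz inequality gives $\rho_\varphi\ge\rho_f$. Hence

$$\int_0^\infty(\rho_\varphi-\rho_f)^\alpha\le F(\varphi)-F(f)\le h+\Delta.$$

By Hölder's inequality,

$$\Big(\int\varphi\Big)^2-\Big(\int f\Big)^2=2\int_0^\infty(\rho_\varphi-\rho_f)\le C(h+\Delta)^{1/2}.$$

With $\bar f=(f+f_h)/2$, we have $(f-f_h)^2=4(\varphi-\bar f)(\varphi+\bar f)$. Therefore

$$\|f-f_h\|_1^2\le C\Big(\int\varphi-\int f\Big)\le C(h+\Delta)^{1/2}.$$

Together with (A.2), this is the first bound in (1). The second follows by averaging

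$$\tfrac12\|f-f_h\|_2^2=\sum_lp_l(f)\big(1-\cos(\pi lh/2)\big)$$

over $h\in(0,1/T)$.

By the Kolmogorov–Riesz theorem, every sequence as in (2) is relatively compact in $L^2$. Since $F$ is continuous, its limit points are maximizers in $\mathcal F_1$. It remains to prove uniqueness and the Lipschitz property.

For $\alpha=1$ we have $F(f)=\frac12(\int f)^2$, so $f_*=1$. From now on let $\beta=\alpha-1\in(0,1]$.

### A.2. The shape of a maximizer

We move the support to $I=[-1/2,1/2]$, and unmarked integrals are over $\mathbb R$. Let $f$ be a maximizer, $\rho=\rho_f$, $k=\rho^\beta$ and $\lambda=\int\rho^\alpha\ge2/(\alpha+1)$.

By (A.1), $Kf=\lambda f$ and $\lambda=\|K\|$. The kernel is continuous and positive near the diagonal. So $f$ is continuous and strictly positive on $I$, and $\lambda$ is a simple eigenvalue by the Perron–Frobenius theorem.

Write $f=c1_I+f_0$ with $c=\min_If>0$, and let $^\sharp$ denote the symmetric decreasing rearrangement. Riesz's inequality [10] states that $\iint g(y)k(y-z)h(z)\,dy\,dz$ does not decrease when all three nonnegative functions are rearranged. We apply it to each term in the expansion of $\langle f,Kf\rangle$ and then use Hölder's inequality:

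$$\lambda=\langle f,Kf\rangle\le\int k^\sharp\rho_{f^\sharp}\le\lambda.$$

Equality must hold in the term with $c^2$, that is, $\int k(u)(1-|u|)_+du=\int k^\sharp(u)(1-|u|)_+du$. Since $k$ vanishes outside $[-1,1]$, this forces $k=k^\sharp$.

Consequently $K$ preserves the cone of symmetric decreasing functions. As $(2\lambda)^{-j}(\lambda+K)^j1_I$ converges to a positive multiple of $f$, both $f$ and $\rho$ are even and nonincreasing on the positive axis. In particular, $f$ is bounded and has bounded variation, so $\rho$ is Lipschitz.

We now bound $f$ from below by a dilation argument of Pohozaev type. Remove $(1/2-\epsilon,1/2]$ from the support and renormalize, obtaining $f_\epsilon$. Let $\eta=\int_{1/2-\epsilon}^{1/2}f^2$. Then $\langle f_\epsilon,Kf_\epsilon\rangle\ge\lambda(1-2\eta)/(1-\eta)$. By scaling and the convexity of $x^\alpha$,

$$(1-\epsilon)\lambda\ge\int\rho_{f_\epsilon}^\alpha\ge\lambda+\alpha\big(\langle f_\epsilon,Kf_\epsilon\rangle-\lambda\big)\ge\lambda-\frac{\alpha\lambda\eta}{1-\eta}.$$

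Letting $\epsilon\downarrow0$ gives $f\ge f(1/2)\ge\alpha^{-1/2}$ on $I$.

For an upper bound, apply the Cauchy–Schwarz and Jensen inequalities to $f=Kf/\lambda$, noting that $2\beta\le\alpha$. This gives

$$f\le\lambda^{\beta/\alpha-1}\le\big((\alpha+1)/2\big)^{1/\alpha}\le\sqrt{3/2}.$$

Put $A_f=\int f$. Integrating $(\sqrt{3/2}-f)(f-\sqrt{1/2})\ge0$ over $I$, we conclude that

$$0.93\le A_f^2\le1,\qquad\rho(u)\ge(1-|u|)/\alpha\quad(|u|\le1).\tag{A.3}$$

### A.3. Two estimates

**The spectral gap.** On even functions, $K$ has the kernel $\frac12(k(a)+k(b))$, where $a=\big||y|-|z|\big|$ and $b=|y|+|z|\le1-a$. The sum $\rho(a)+\rho(1-a)$ is the periodic autocorrelation of $f$ at $a$, so it is at least $2A_f^2-1$.

Since $\rho\le k\le1$, the kernel takes values in $[0.43,1]$. It is thus within $0.29$ of a constant. By the min–max principle,

$$\langle h,Kh\rangle\le0.29\quad\text{for even unit vectors }h\perp f.\tag{A.4}$$

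**Convolution with $f$.** For such $h$ we have $(f*h)(u)=\langle h,f^{(u)}\rangle$, where $f^{(u)}(y)=\frac12(f(y+u)+f(y-u))1_I(y)$. Since $\langle f^{(u)},f\rangle=\rho(u)$, Bessel's inequality gives

$$(f*h)(u)^2\le v_f(u):=\|f^{(u)}\|_2^2-\rho(u)^2=\tfrac12q(|u|)+\tfrac12\rho(2u)-\rho(u)^2,\qquad|u|\le1,$$

where $q(u)=\int_{-1/2}^{1/2-u}f^2$.

By Hölder's inequality and $\int\rho\le1$, we have $\lambda\le(\int\rho^2)^\beta$. Therefore

$$\int_{-1}^1v_f=\frac12+\frac{A_f^2}4-\int\rho^2\le\frac34-\Big(1+\frac\beta2\Big)^{-1/\beta}\le H_\beta,\tag{A.5}$$

where $H_\beta=0.144$ for $\beta\le2/3$ and $H_\beta=0.101$ for $\beta>2/3$.

We also need a weighted bound. Chebyshev's inequality for monotone functions gives

$$\int_0^1\frac{q(u)}{1-u}du=-\frac12\int_If(y)^2\log\Big(\frac14-y^2\Big)dy\le1,$$

$$\int_0^1\frac{\rho(2u)}{1-u}du=\int_0^1\frac{\rho(u)}{2-u}du\le\frac{\log2}2.$$

The Cauchy–Schwarz inequality gives $\int_{-1}^1\rho^2/(1-|u|)\ge A_f^4\ge0.86$. Hence

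$$\int_{-1}^1\frac{v_f(u)}{1-|u|}du\le1+0.35-0.86<\frac12.\tag{A.6}$$

### A.4. Uniqueness

Suppose that $f\ne g$ are maximizers, and let $\cos\theta=\langle f,g\rangle$. Both functions are symmetric decreasing, so $\cos\theta\ge A_fA_g$ and $\cos^2\theta\ge0.86$. Write

$$g=f\cos\theta+h\sin\theta,\qquad f=g\cos\theta+h'\sin\theta,$$

with even unit vectors $h\perp f$ and $h'\perp g$. By (A.4), applied to both maximizers,

$$\mathcal J:=\int(\rho_f^\beta-\rho_g^\beta)(\rho_f-\rho_g)\ge2(\lambda-0.29)\sin^2\theta.$$

Expanding $f*g$ in two ways gives $(\rho_f-\rho_g)\cos\theta=(g*h'-f*h)\sin\theta$. Thus $(\rho_f-\rho_g)^2\le2(v_f+v_g)\tan^2\theta$. By (A.3), Hölder's inequality, (A.5) and (A.6),

$$\mathcal J\le2\beta\tan^2\theta\int_{-1}^1\Big(\frac\alpha{1-|u|}\Big)^{1-\beta}(v_f+v_g)\,du\le4\beta H_\beta^{\,\beta}\tan^2\theta.$$

Comparing the two bounds, we obtain

$$2\Big(\frac2{2+\beta}-0.29\Big)\le\frac4{0.86}\,\beta H_\beta^{\,\beta}.$$

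For $\beta\le2/3$, the left side is at least $0.92$. The right side is less than $0.89$, because $\beta H^\beta\le1/(e\log(1/H))$.

For $\beta>2/3$, the left side exceeds $0.75$. The right side decreases in $\beta$ and is less than $0.68$.

Both cases are impossible, so the maximizer is unique. ∎
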